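\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\uapp}{u_{\mathrm{app}}}
\newcommand{\err}{\mathrm{err}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{propn}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Asymptotics of Schr\"odinger maps from the line into K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long time behavior of Schr\"odinger maps from $\R$ into an arbitrary compact K\"ahler manifold, for data whose derivative is small in $L^2(\langle x\rangle^2dx)$. The limits of the data at $\pm\infty$ may differ. The derivative decays like $t^{-1/2}$, and the map approaches the unique small self-similar solution with the same limits. Along rays the derivative scatters after a logarithmic correction, given by the Hamiltonian flow of the holomorphic sectional curvature. We also construct solutions with a prescribed smooth asymptotic profile. No condition is placed on the dimension or the curvature of the target.
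\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of solutions to the Schr\"odinger map equation
\begin{equation}\label{eq:SM}
u_t=J\nabla_xu_x,\qquad u(0)=u_0,\qquad u\colon\R\times\R\to N,
\end{equation}
where $N$ is a compact K\"ahler manifold with complex structure $J$, and $u_0$ has a small, localized derivative.

The Cauchy problem is well understood. Local solutions were constructed by Ding--Wang \cite{DW} and McGahagan \cite{M}. They are global by the work of Chang--Shatah--Uhlenbeck \cite{CSU} when $N$ is a surface, and of Rodnianski--Rubinstein--Staffilani \cite{RRS} in general. These results do not describe the solution as $t\to\infty$.

For surfaces of constant curvature and for Grassmannians, \eqref{eq:SM} is gauge equivalent to an integrable cubic Schr\"odinger equation \cite{CSU,TU}. Modified scattering for small solutions of the cubic equation is well known; see \cite{HN1,IT}. For general targets the closest earlier work is that of Li \cite{Li1}, who considers small perturbations of a constant map into a surface. He proves scattering or modified scattering, according to the curvature, provided that the base point satisfies a geometric condition. When the condition fails he proves a rigidity theorem: a solution with sharp decay and slow growth in frequency space, which scatters up to a phase, is trivial. He also treats the final state problem for surfaces. To our knowledge, the asymptotics of small solutions have remained open near a general point of a surface, and for general targets of higher dimension. For maps defined on the plane, see \cite{Li2,LSZ}.

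We settle both cases. We also allow the limits $p_\pm=u_0(\pm\infty)$ to differ, which brings self-similar solutions into the asymptotics. For $N=S^2$ these are the corner solutions studied by Guti\'errez--Rivas--Vega \cite{GRV} and Banica--Vega \cite{BV}.

The flat case $N=\C^n$ indicates what to expect. There $u(t,x)$ is close to $U(x/\sqrt t)$, where
\[
U(y)=p_-+(p_+-p_-)(4\pi i)^{-\frac12}\int_{-\infty}^ye^{is^2/4}\,ds,
\]
and $u_x$ is close to $t^{-1/2}e^{ix^2/4t}W(x/t)$, where $W$ is a rescaled Fourier transform of $\partial_xu_0$. On a curved target, the curvature $R$ acts on $u_x$ as a potential of size $|u_x|^2\sim t^{-1}$, so the amplitude $W$ should evolve in logarithmic time. We will see that it follows the flow $\Phi_s$ of the vector field
\begin{equation}\label{eq:X}
\X(W)=-\tfrac12R(W,JW)W
\end{equation}
on $T_{p_+}N$ for $x>0$, and on $T_{p_-}N$ for $x<0$. This flow preserves $|W|$. Up to a constant factor, its Hamiltonian is the quartic form $\langle R(W,JW)JW,W\rangle$.

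We measure localization by
\begin{equation}\label{eq:Lambda}
\Lambda u=xu_x+2tJ\nabla_xu_x .
\end{equation}
In the statements below, $d$ is the distance on $N$. Tangent vectors near $p_\pm$ are identified with vectors in $T_{p_\pm}N$ through K\"ahler normal coordinates, and $J$ with multiplication by $i$. The notion of solution is given in \S\ref{s:not}.

\begin{thrm}\label{t:main}
There exist $\epsilon_0,C>0$, depending only on $N$, with the following property. Let $u_0\colon\R\to N$ be absolutely continuous with
\begin{equation}\label{eq:data}
\|\langle x\rangle\partial_xu_0\|_2\le\epsilon\le\epsilon_0,
\end{equation}
and set $p_\pm=u_0(\pm\infty)$ and $\delta=C\epsilon^2$. Then \eqref{eq:SM} has a unique solution on $(0,\infty)$ such that $u_x\in L^2((0,T);L^\infty)$ for all $T$ and $\|d(u(t),u_0)\|_2\to0$ as $t\downarrow0$. For $t\ge1$ it satisfies
\begin{equation}\label{eq:decay}
\|u_x(t)\|_\infty\lesssim\epsilon t^{-\frac12},\qquad\|\Lambda u(t)\|_2\lesssim\epsilon t^\delta .
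\end{equation}

There is a solution $U$ of the profile equation
\begin{equation}\label{eq:profile}
2J\nabla_yU_y+yU_y=0,\qquad U(\pm\infty)=p_\pm,
\end{equation}
such that for $t\geq1$
\begin{equation}\label{eq:ss}
\|d(u(t,x),U(x/\sqrt t))\|_2\lesssim\epsilon t^\delta,\qquad\|d(u(t,x),U(x/\sqrt t))\|_\infty\lesssim\epsilon t^{-\frac16+\delta}.
\end{equation}

There is a continuous function $W$ on $\R\setminus\{0\}$, with values in $T_{p_\pm}N$ on $\R_\pm$, such that $|W|\lesssim\epsilon$, $\|W\|_2=\|\partial_xu_0\|_2$, and for $|x|\ge\sqrt t\geq1$
\begin{equation}\label{eq:osc}
u_x(t,x)=t^{-\frac12}e^{ix^2/4t}\,\Phi_{\log(x^2/t)}\big(W(x/t)\big)+\err,
\end{equation}
where
\begin{equation}\label{eq:err}
|\err|\lesssim\epsilon t^{-\frac12}\Big(t^{-\frac14+\delta}+\frac{\sqrt t}{|x|}\Big),\qquad\lim_{t\to\infty}\|\err\|_{L^2(|x|\ge\sqrt t)}=0 .
\end{equation}
\end{thrm}

\begin{rk}
If $N$ is a surface with Gauss curvature $K$, then $\Phi_s(W)=e^{\frac i2K(p_\pm)|W|^2s}W$. Thus modified scattering holds in the energy norm near every point of every surface. This does not conflict with the rigidity theorem of \cite{Li1}, since we assert no frequency space bounds for the map. In higher dimensions $\Phi_s$ is in general not a phase rotation.
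\end{rk}

\begin{rk}
The identity $\|W\|_2=\|\partial_xu_0\|_2$ shows that the rate $t^{-1/2}$ is attained by every nonconstant solution. By scaling and translation, \eqref{eq:data} may be replaced by smallness of the product $\|\partial_xu_0\|_2\|(x-x_0)\partial_xu_0\|_2$, with the estimates rescaled accordingly.
\end{rk}

The limit $U$ remembers only the endpoints of the data.

\begin{thrm}\label{t:ss}
There exists $\epsilon_1>0$ such that, for any $p_\pm\in N$, at most one solution of \eqref{eq:profile} satisfies $|U_y|\le\epsilon_1$ and $d(U,p_\pm)\in L^2(\R_\pm)$. If $\epsilon=d(p_-,p_+)$ is sufficiently small, then this solution exists, $|U_y|\lesssim\epsilon$, and there are vectors $W^U_\pm\in T_{p_\pm}N$ such that for $\pm y\ge1$
\begin{equation}\label{eq:Ufar}
d(U(y),p_\pm)+\big|U_y(y)-e^{iy^2/4}\Phi_{\log y^2}(W^U_\pm)\big|\lesssim\epsilon|y|^{-1}.
\end{equation}
The profile in Theorem \ref{t:main} is this solution, and the function $W$ there has one-sided limits $W(0\pm)=W^U_\pm$.
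\end{thrm}

\begin{rk}
The solution with data $u_0(x/h)$ is $u(t/h^2,x/h)$. By \eqref{eq:ss} it converges to $U(x/\sqrt t)$ as $h\downarrow0$. So all smoothings of this form select the same evolution of a small jump.
\end{rk}

Conversely, smooth asymptotic data satisfying the matching condition of Theorem \ref{t:ss} are attained.

\begin{thrm}\label{t:AC}
There exists $\epsilon>0$ with the following property. Let $d(p_-,p_+)\le\epsilon$, and let $U$ be given by Theorem \ref{t:ss}. Let $W\colon\R_\pm\to T_{p_\pm}N$ be smooth up to $0$ on each side and vanish for large $|v|$, with
\[
|W|\le\epsilon,\qquad W(0\pm)=W_\pm^U .
\]
Then for some $T$ there is a finite energy solution on $[T,\infty)$ that satisfies \eqref{eq:decay}--\eqref{eq:err} with these $U$ and $W$, and with $\frac18$ in place of $\delta$.
\end{thrm}

The profiles in Theorem \ref{t:main} are only shown to be continuous, so we do not obtain a bijection between data and profiles. Theorem \ref{t:AC} does show that every small orbit of $\Phi_s$ occurs. Unstable orbits lead to power growth of the weighted norm.

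\begin{cor}\label{c:growth}
There is a K\"ahler metric on a complex $2$-torus such that, for every small $a>0$, Theorem \ref{t:AC} provides a solution with $\sup|W|=a$ and $\|\Lambda u(t)\|_2\gtrsim_a t^{a^2/2}$ for large $t$.
\end{cor}

We now outline the proofs. For a solution, $\Lambda u=(2t\partial_t+x\partial_x)u$ is the variation of $u$ under the scaling $u(\lambda^2t,\lambda x)$. It therefore solves the linearized equation
\begin{equation}\label{eq:lin}
\Lin_uV:=\nabla_tV-J\nabla_x^2V-JR(V,u_x)u_x=0 .
\end{equation}
No derivative of the curvature appears here, which is why no condition on the target is needed. The use of the scaling generator in this way, both for weighted estimates and for convergence to a self-similar solution, is due in the case of the modified KdV equation to Hayashi--Naumkin \cite{HN2} and Harrop-Griffiths \cite{HG}.

In \S\ref{s:scat} we use the method of testing by wave packets of Ifrim--Tataru \cite{IT} twice. We first test the scalar $|u_x|^2$, which gives the sharp decay without a choice of frame. We then test $u_x$ in normal coordinates, which gives the equation $t\dot\gamma=\X(\gamma)+\text{error}$ along rays.

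In \S\ref{s:AC} we build an approximate solution from a self-similar profile with slowly varying amplitude, as in \cite{HG}, and solve backwards in time. We compare the two maps through their distance, and we compare their scaling derivatives through \eqref{eq:lin}.

We rely on the following existence theorem.

\begin{thrm}[{\cite[Theorem 1.3]{RRS}}]\label{t:RRS}
If $u_0\colon\R\to N$ is smooth and $\nabla_x^j\partial_xu_0\in L^2$ for all $j\geq0$, then \eqref{eq:SM} has a unique global smooth solution with $\nabla_x^ju_x\in C(\R;L^2)$ for all $j\ge0$. The energy $\|u_x\|_2^2$ is conserved.
\end{thrm}

\section{Notation and definitions}\label{s:not}

Norms $\|\cdot\|_p$ are taken in $x$. Constants depend only on $N$ unless stated otherwise. We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Since $N$ is K\"ahler, $\nabla J=0$ and $R(X,JY)=R(Y,JX)$. When convenient we regard $N$ as isometrically embedded in a Euclidean space.

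A \emph{solution} on an interval $I$ is a continuous map $u\colon I\times\R\to N$ with $u_t,\nabla_xu_x\in L^2_{\rm loc}$ and $u_x\in L^2_{\rm loc}(I;L^\infty)$, which satisfies the equation almost everywhere. A \emph{smooth solution} is one given by Theorem \ref{t:RRS}.

Each $p\in N$ is the center of holomorphic normal coordinates $z$ of uniform size. In them the metric is Euclidean up to $O(|z|^2)$, and $\nabla_xV=V_x+\Gamma(u)(u_x,V)$. The form $\Gamma(z)$ is symmetric and complex bilinear, and
\begin{equation}\label{eq:Gamma}
\Gamma(z)=B(\cdot,\cdot,\bar z)+O(|z|^2),\qquad D\Gamma(z)[Z]=B(\cdot,\cdot,\bar Z)+O(|z||Z|),
\end{equation}
with $B$ complex trilinear. At $p$ we have $R(X,Y)Z=B(Y,Z,\bar X)-B(X,Z,\bar Y)$, so that
\[
\X(W)=-iB(W,W,\bar W).
\]
Since $\langle\X(W),W\rangle=0$ and $\X$ is cubic, for $|W|\le\epsilon\le1$ we have
\begin{equation}\label{eq:Phi}
|\Phi_s(W)|=|W|,\qquad|D\Phi_s(W)|\le e^{C\epsilon^2|s|},\qquad|D^k\Phi_s(W)|\lesssim_k\langle s\rangle^ke^{C_k\epsilon^2|s|}.
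\end{equation}

We use Gronwall's inequality in the following form. Let $f\geq0$ be continuous with $\liminf_{X\to\infty}X^{1/2}f(X)<\infty$, let $x^{1/2}h(x)$ be nonincreasing, and let $0\le\kappa\le\frac14$. Then
\begin{equation}\label{eq:Gron}
f(x)\le f(X)+h(x)+\kappa\int_x^Xf\,\frac{dx'}{x'}\ \text{ for all }X\geq x\geq x_0\quad\Longrightarrow\quad f\lesssim h\ \text{ on }[x_0,\infty).
\end{equation}
Indeed, the hypothesis gives $f(x)\lesssim(X/x)^\kappa f(X)+h(x)$, and we let $X\to\infty$ along a suitable sequence.

We fix $\theta\in C_0^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$, and put $\theta_L=\theta(\cdot/L)$. We also fix $0\le\chi\in C_0^\infty(-\frac12,\frac12)$ with $\int\chi=1$. Finally, we write
\[
S=2t\partial_t+x\partial_x,\qquad D=\partial_t+\frac xt\partial_x,\qquad\phi=\frac{x^2}{4t},\qquad\zeta=\frac{x-vt}{\sqrt t},
\]
where $v$ is a parameter. Note that $D\zeta=\zeta/2t$. In \S\ref{s:scat}, $D$ followed by a function of $(t,x)$ always denotes this derivative along rays.

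\section{Modified scattering}\label{s:scat}

\subsection{Energy estimates}

Differentiating \eqref{eq:SM} along a family of solutions, and commuting covariant derivatives, gives \eqref{eq:lin}. In particular $\Lin_u\Lambda u=0$ for smooth solutions.

\begin{lem}\label{l:lin}
Let $u$ be a smooth solution. Let $V$ be a smooth vector field along $u$ such that $\langle x\rangle^{-1}\nabla_xV$ is bounded in $L^2$ locally in time. Set $M(s,t)=\exp\big(C|\int_s^t\|u_x\|_\infty^2|\big)$. Then for all $s,t$,
\[
\|V(t)\|_2\le M(s,t)\|V(s)\|_2+\Big|\int_s^tM(r,t)\|\Lin_uV(r)\|_2\,dr\Big| .
\]
\end{lem}

\begin{proof}
Pair $\Lin_uV$ with $\theta_L^2V$ and integrate by parts. Since $\langle J\nabla_xV,\nabla_xV\rangle=0$,
\[
\Big|\frac d{dt}\|\theta_LV\|_2\Big|\le C\|u_x\|_\infty^2\|\theta_LV\|_2+\|\Lin_uV\|_2+2\|\theta_L'\nabla_xV\|_2 .
\]
The last term tends to zero boundedly as $L\to\infty$. Now apply Gronwall's inequality.
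\end{proof}

The lemma applies to $V=\Lambda u$. We also need a version for finite differences. The use of the distance function in such estimates goes back to the uniqueness proofs in \cite{M,SW}.

\begin{lem}\label{l:dist}
Let $u$ be a solution, and let $\tilde u$ have the same regularity and satisfy $\tilde u_t=J\nabla_x\tilde u_x+F$. Set $M(s,t)=\exp\big(C|\int_s^t\|u_x\|_\infty^2+\|\tilde u_x\|_\infty^2|\big)$. Then
\[
\|d(u,\tilde u)(t)\|_2\lesssim M(s,t)\|d(u,\tilde u)(s)\|_2+\Big|\int_s^tM(r,t)\|F(r)\|_2\,dr\Big| .
\]
\end{lem}

\begin{proof}
Let $\varrho$ be a smooth function on the K\"ahler manifold $N\times N$, equal to $d^2/2$ near the diagonal and positive elsewhere. Then $\varrho\sim d^2$ and $|\nabla\varrho|\lesssim d$. Near the diagonal, the second variation formula gives
\[
\operatorname{Hess}\varrho\,(X,Y)=\langle X_2-\mathcal PX_1,Y_2-\mathcal PY_1\rangle+O(d^2|X||Y|),
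\]
where $\mathcal P$ is parallel transport along the minimizing geodesic. As $\mathcal P$ commutes with $J$, the main term vanishes for $Y=JX$. Hence $|\operatorname{Hess}\varrho\,(X,JX)|\lesssim\varrho|X|^2$ near the diagonal. The same holds elsewhere by compactness.

For $w=(u,\tilde u)$ we have
\[
\partial_t\varrho(w)=\partial_x\langle\nabla\varrho,Jw_x\rangle-\operatorname{Hess}\varrho\,(w_x,Jw_x)+O(d\,|F|).
\]
Therefore $Y_L=(\int\theta_L^2\varrho(w)\,dx)^{1/2}$ satisfies
\[
|Y_L'|\lesssim\|w_x\|_\infty^2Y_L+\|F\|_2+L^{-\frac12}\|w_x\|_\infty .
\]
Apply Gronwall's inequality and let $L\to\infty$.
\end{proof}

\subsection{Initial bounds}

The next estimate is that of \cite{CSU,RRS}. We include the proof to record its dependence on the energy.

\begin{lem}\label{l:short}
If $u$ is a smooth solution and $\|u_x\|_2\le\epsilon$ is small, then $\|u_x\|_{L^4([0,1];L^\infty)}\lesssim\epsilon$.
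\end{lem}

\begin{proof}
Choose a unitary frame along $u$ that is parallel in $x$, and parallel in $t$ on the line $x=0$. In this frame $\nabla_x=\partial_x$ and $\nabla_t=\partial_t+A$, with $A(t,0)=0$ and
\[
\partial_xA=R(u_x,J\nabla_xu_x)=\tfrac12\partial_x\big(R(u_x,Ju_x)\big)-\tfrac12(\nabla_{u_x}R)(u_x,Ju_x).
\]
Hence $\|A\|_\infty\lesssim\|u_x\|_\infty^2+\epsilon^2\|u_x\|_\infty$. The components $q$ of $u_x$ satisfy $q_t-iq_{xx}=-Aq$. By the Strichartz estimate, $Y=\|q\|_{L^4([0,T];L^\infty)}$ obeys $Y\lesssim\epsilon+\epsilon(Y^2+\epsilon^2Y)$ for $T\le1$. A continuity argument in $T$ finishes the proof.
\end{proof}

\subsection{Testing the energy density}

Let $\rho=|u_x|^2$. For any solution we have, in the sense of distributions for $t>0$,
\begin{equation}\label{eq:rho}
t\rho_x=\langle Ju_x,\Lambda u\rangle,\qquad\rho_t+\partial_x\Big(\frac xt\rho\Big)=\frac1t\partial_x\langle u_x,\Lambda u\rangle .
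\end{equation}
The first identity is immediate from \eqref{eq:Lambda}. The second follows from $2tu_t=\Lambda u-xu_x$ and the conservation law $\rho_t=2\partial_x\langle u_x,u_t\rangle$. That law holds at our level of regularity, because locally $u_x\in L^2_tH^1_x$, $\partial_tu_x\in L^2_tH^{-1}_x$ and $\langle u_t,\nabla_xu_x\rangle=0$.

\begin{lem}\label{l:sup}
Let $u$ be a smooth solution, and set
\[
a(t)=t^{\frac12}\|u_x(t)\|_\infty,\qquad b(t)=t^{-\frac14}\|\Lambda u(t)\|_2 .
\]
For any compact interval $I\subset(0,\infty)$ and any $s\in I$,
\[
\sup_Ia\le a(s)+C\sup_Ib+C\int_Ib\,\frac{dt}t .
\]
\end{lem}

\begin{proof}
For $v\in\R$ define $m(t,v)=\sqrt t\int\rho\,\chi(\zeta)\,dx$, so that $m\le a^2$. The support of $\chi(\zeta)$ has length at most $\sqrt t$. The first identity in \eqref{eq:rho} and the Cauchy--Schwarz inequality therefore give
\[
|m(t,v)-t\rho(t,vt)|\le t\int_{|\zeta|\le1/2}|\rho_x|\,dx\lesssim ab .
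\]
Next, $D(\sqrt t\chi(\zeta))=\frac12\partial_x(\zeta\chi(\zeta))$. By the second identity in \eqref{eq:rho},
\[
\partial_tm=-\frac12\int\rho_x\,\zeta\chi(\zeta)\,dx-\frac1t\int\langle u_x,\Lambda u\rangle\chi'(\zeta)\,dx=O\Big(\frac{ab}t\Big).
\]
Integrate from $s$ to $t$ and take the supremum over $v$ and $t$. With $a_*=\sup_Ia$ we obtain
\[
a_*^2\le a(s)^2+Ca_*\Big(\sup_Ib+\int_Ib\,\frac{dt}t\Big),
\]
which implies the claim.
\end{proof}

\subsection{Global existence}\label{s:global}

Suppose first that $u_0$ is smooth, is constant near $\pm\infty$, and satisfies \eqref{eq:data} with $2\epsilon$ in place of $\epsilon$. Lemmas \ref{l:lin} and \ref{l:short} give $\|\Lambda u\|_2\lesssim\epsilon$ for $0\le t\le1$. By \eqref{eq:rho},
\[
t\|u_x\|_\infty^2\le\|u_x\|_2\|\Lambda u\|_2\lesssim\epsilon^2,\qquad0<t\le1 .
\]
Assume that $a\le K\epsilon$ on $[1,T]$. Lemma \ref{l:lin} gives $\|\Lambda u\|_2\lesssim\epsilon t^{CK^2\epsilon^2}$ on this interval. If $CK^2\epsilon^2\le\frac18$, then $b\lesssim\epsilon t^{-1/8}$, and Lemma \ref{l:sup} gives $a\le C'\epsilon$ with $C'$ independent of $K$ and $T$. We take $K=2C'$ and then $\epsilon_0$ small. Since $a$ is continuous, \eqref{eq:decay} follows.

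A general $u_0$ satisfying \eqref{eq:data} has length $O(\epsilon)$, so it lies in one chart. Approximate $\partial_xu_0$ in $L^2(\langle x\rangle^2dx)$ by $C_0^\infty$ functions with the same integral. This produces data $u_0^n$ as above with the same endpoints, and $\|d(u_0^n,u_0)\|_2\to0$ by Hardy's inequality. By Lemma \ref{l:dist}, the solutions $u^n$ form a Cauchy sequence for the $L^2$ distance, uniformly on bounded time intervals.

For $t>0$ the bound on $\Lambda u^n$ controls $u^n_t$ and $\nabla_xu^n_x$ in $L^2_{\rm loc}$. Hence $u^n_x$ converges strongly in $L^2_{\rm loc}$, and the limit $u$ is a solution. It inherits all of the above bounds and attains the data. It also satisfies $\|u_x(t)\|_2\le\|\partial_xu_0\|_2$ and $d(u(t),p_\pm)\in L^2(\R_\pm)$. Uniqueness follows from Lemma \ref{l:dist} on letting $s\downarrow0$.

\subsection{Asymptotic behavior}

We work under hypotheses that also cover the solutions in Theorems \ref{t:ss} and \ref{t:AC}. Let $\epsilon$ be small, $0\le\beta\le\frac18$ and $T\ge1$. Let $u$ be a solution such that for $t\ge T$
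\begin{equation}\label{eq:H}
\|u_x\|_\infty\le\epsilon t^{-\frac12},\qquad\|\Lambda u\|_2\le\epsilon t^\beta,\qquad d(u(t),p_\pm)\in L^2(\R_\pm).
\end{equation}

\begin{propn}\label{p:ss}
Under \eqref{eq:H} there is a solution $U$ of \eqref{eq:profile}, with $|U_y|\le\epsilon$ and $d(U,p_\pm)\in L^2(\R_\pm)$, for which \eqref{eq:ss} holds with $\delta=\beta$. Moreover $u(t,\sqrt t\,\cdot)\to U$ in $C^1_{\rm loc}$.
\end{propn}

\begin{proof}
The rescaled map $U^t(y)=u(t,\sqrt ty)$ satisfies
\[
2t\partial_tU^t=2J\nabla_yU^t_y+yU^t_y=(\Lambda u)(t,\sqrt ty).
\]
The right side has $L^2_y$ norm at most $\epsilon t^{\beta-1/4}$. Integrating in $t$, we find a limit $U$ with $\|d(U^t,U)\|_{L^2_y}\lesssim\epsilon t^{\beta-1/4}$. This is the first bound in \eqref{eq:ss}. Both maps are $\epsilon$-Lipschitz, so $\|d(U^t,U)\|_\infty^3\lesssim\epsilon\|d(U^t,U)\|_{L^2_y}^2$, which gives the second.

The displayed identity also bounds $U^t$ in $H^2_{\rm loc}$. Thus the convergence holds in $C^1_{\rm loc}$, and $U$ solves \eqref{eq:profile}.
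\end{proof}

We turn to the region $|x|\gtrsim\sqrt t$. By reflection it suffices to treat $x>0$. We use normal coordinates at $p_+$ and set
\[
\eta(t,x)=t^{\beta-\frac14}+\frac{\sqrt t}x .
\]

\begin{lem}\label{l:near}
Under \eqref{eq:H}, $u(t,x)$ lies in the chart for $x\ge\frac12\sqrt t$, and $|u(t,x)|\lesssim\epsilon\eta(t,x)$ there.
\end{lem}

\begin{proof}
Fix $t$. By \eqref{eq:H}, $u(t,x)\to p_+$ as $x\to\infty$, and $\liminf X^{1/2}|u(t,X)|=0$. Consider a half line, contained in $x\geq\frac12\sqrt t$, on which $u$ stays in the chart. There \eqref{eq:Lambda} reads
\begin{equation}\label{eq:ux}
u_x=\frac1x\Big(\Lambda u-2it\big(u_{xx}+\Gamma(u)(u_x,u_x)\big)\Big).
\end{equation}
Integrate from $x$ to $X$, integrating by parts in the term containing $u_{xx}$. Since $|\Gamma(u)|\lesssim|u|$,
\[
|u(x)|\le|u(X)|+C\epsilon\Big(\frac{t^\beta}{\sqrt x}+\frac{\sqrt t}x\Big)+C\epsilon^2\int_x^X|u|\,\frac{dx'}{x'} .
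\]
By \eqref{eq:Gron}, $|u|\lesssim\epsilon\eta\lesssim\epsilon$ on the half line. By continuity, the half line extends to $x=\frac12\sqrt t$.
\end{proof}

Define the amplitude $P$, and its average over a wave packet along the ray $x=vt$, by
\[
P=\sqrt t\,e^{-i\phi}u_x,\qquad\gamma(t,v)=\int u_x\,\overline{e^{i\phi}\chi(\zeta)}\,dx=\frac1{\sqrt t}\int P\chi(\zeta)\,dx .
\]
Both are $O(\epsilon)$.

\begin{lem}\label{l:ode}
Assume \eqref{eq:H}. Let $v>0$ and $t\ge\max\{T,v^{-2}\}$, and write $\eta=\eta(t,vt)$. Then
\[
|P(t,vt)-\gamma(t,v)|\lesssim\epsilon\eta,\qquad|t\partial_t\gamma-\X(\gamma)|\lesssim\epsilon\eta .
\]
\end{lem}

\begin{proof}
On the support of the packet we have $x\ge\frac12vt\ge\frac12\sqrt t$, so $|u|\lesssim\epsilon\eta$ there. From \eqref{eq:ux},
\begin{equation}\label{eq:Px}
P_x=\frac{e^{-i\phi}\Lambda u}{2i\sqrt t}-\frac{e^{i\phi}}{\sqrt t}\Gamma(u)(P,P).
\end{equation}
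It follows that
\begin{equation}\label{eq:var}
\int_{|\zeta|\le1/2}|P_x|\,dx\lesssim\epsilon\eta .
\end{equation}
Hence $P=\gamma+O(\epsilon\eta)$ on the packet, which proves the first estimate.

Since $S\phi=0$ and $Su=\Lambda u$, we have $SP=\sqrt t\,e^{-i\phi}\partial_x\Lambda u$. Combining this with \eqref{eq:Px} and $2tD=S+x\partial_x$ gives
\[
DP=\frac1{2\sqrt t}\partial_x\big(e^{-i\phi}\Lambda u\big)+\frac i{\sqrt t}\big(\partial_xe^{i\phi}\big)\Gamma(u)(P,P).
\]
We also have $(D+t^{-1})(t^{-1/2}\chi(\zeta))=\frac1{2t}\partial_x(\zeta\chi(\zeta))$. After integration by parts we obtain
\[
t\partial_t\gamma=-\frac12\int P_x\,\zeta\chi(\zeta)\,dx-\frac1{2\sqrt t}\int e^{-i\phi}\Lambda u\,\chi'(\zeta)\,dx-i\int e^{i\phi}\partial_x\big[\Gamma(u)(P,P)\chi(\zeta)\big]dx .
\]
The first two terms are $O(\epsilon\eta)$, by \eqref{eq:var} and \eqref{eq:H}. In the third, the terms in which the derivative falls on $P$ or $\chi$ retain the factor $\Gamma(u)=O(\epsilon\eta)$, so they are also $O(\epsilon\eta)$. For the remaining term, \eqref{eq:Gamma} and $\bar u_x=t^{-1/2}e^{-i\phi}\bar P$ give
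\[
-ie^{i\phi}D\Gamma(u)[u_x](P,P)=t^{-\frac12}\big(\X(P)+O(\epsilon^4\eta)\big).
\]
Its integral against $\chi(\zeta)$ is $\X(\gamma)+O(\epsilon\eta)$.
\end{proof}

\begin{propn}\label{p:osc}
Under \eqref{eq:H} there is a continuous function $W$ on $\R\setminus\{0\}$, with $|W|\lesssim\epsilon$, such that \eqref{eq:osc} and the pointwise bound in \eqref{eq:err} hold for $t\ge T$ with $\delta=\beta$.

If in addition $\|u_x(t)\|_2$ is bounded, then it is constant and equal to $\|W\|_2$, and the $L^2$ limit in \eqref{eq:err} holds.
\end{propn}

\begin{proof}
Fix $v>0$ and $t\ge\max\{T,v^{-2}\}$. For $r\ge t$ put $g(r)=\Phi_{-\log(r/t)}(\gamma(r,v))$. We have $\eta(r,vr)\le(r/t)^{-1/8}\eta(t,vt)$. By Lemma \ref{l:ode} and \eqref{eq:Phi},
\[
|g'(r)|\lesssim\frac\epsilon r\Big(\frac rt\Big)^{C\epsilon^2-\frac18}\eta(t,vt).
\]
So $g$ converges as $r\to\infty$, locally uniformly in $v$, and $|g(\infty)-\gamma(t,v)|\lesssim\epsilon\eta$. By the group property, $g(\infty)=\Phi_{\log(v^2t)}(W(v))$, where
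\[
W(v)=\lim_{r\to\infty}\Phi_{-\log(v^2r)}(\gamma(r,v)).
\]
Together with the first estimate of Lemma \ref{l:ode}, this proves the first assertion.

Now assume that the energy is bounded. By \eqref{eq:rho},
\[
\Big|\frac d{dt}\int\rho\,\theta_L(x/t)\,dx\Big|\lesssim L^{-1}t^{\beta-2}\,\epsilon\|u_x\|_2 .
\]
Hence the energy is conserved, and the part of it in $|x|\ge2Lt$ tends to zero as $L\to\infty$, uniformly in $t\geq T$. On the other hand, $t\rho(t,vt)\to|W(v)|^2$ and $\sqrt t\,\err(t,vt)\to0$ boundedly for $v\ne0$. Both remaining claims follow by dominated convergence in $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Existence, uniqueness and \eqref{eq:decay} were shown in \S\ref{s:global}. So \eqref{eq:H} holds with $T=1$, $\beta=\delta$ and $C\epsilon$ in place of $\epsilon$, and Propositions \ref{p:ss} and \ref{p:osc} apply. The energy is constant for $t>0$ by the argument just given, and it is at most $\|\partial_xu_0\|_2^2$. Lower semicontinuity as $t\downarrow0$ gives equality.
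\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ss}]
Let $U$ and $\tilde U$ be two profiles in the stated class. The $L^2$ distance between the solutions $U(x/\sqrt t)$ and $\tilde U(x/\sqrt t)$ equals $ct^{1/4}$, with $c<\infty$. By Lemma \ref{l:dist} it is $O(t^{C\epsilon_1^2})$. Hence $c=0$ if $\epsilon_1$ is small.

For existence, apply Proposition \ref{p:ss} to the solution whose data follow the geodesic from $p_-$ to $p_+$ on $[-1,1]$ and are constant elsewhere. By uniqueness, every solution in Theorem \ref{t:main} with these endpoints has the same limit $U$.

The solution $U(x/\sqrt t)$ satisfies \eqref{eq:H} with $\beta=0$ and $C\epsilon$ in place of $\epsilon$. Its amplitude $P$ depends only on $y=x/\sqrt t$, so its function $W$ takes a constant value $W^U_\pm$ on $\R_\pm$. Letting $t\to\infty$ at fixed $y$ in Lemma \ref{l:near} and Proposition \ref{p:osc} gives \eqref{eq:Ufar}.

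Finally let $u$ be as in Theorem \ref{t:main}. Fix $y\ge1$, put $t=y^2/v^2$, and let $v\downarrow0$. The $C^1_{\rm loc}$ convergence in Proposition \ref{p:ss}, together with \eqref{eq:err} and \eqref{eq:Ufar}, gives
\[
\limsup_{v\downarrow0}\big|\Phi_{\log y^2}(W(v))-\Phi_{\log y^2}(W^U_+)\big|\lesssim\epsilon y^{-1}.
\]
By \eqref{eq:Phi}, $\limsup_{v\downarrow0}|W(v)-W_+^U|\lesssim\epsilon y^{C\epsilon^2-1}$. Now let $y\to\infty$. The limit from the left is found in the same way.
\end{proof}

\section{Asymptotic completeness}\label{s:AC}

In this section implicit constants may depend on $\epsilon$ and $W$, while $C$ and $K$ depend only on $N$. Put $\sigma=\frac1{100}$. By \eqref{eq:Phi} we may take $\epsilon$ so small that each of the finitely many products of derivatives of $\Phi_{\log y^2}$ occurring below is $O(y^{2\sigma})$ for $y\ge1$. We describe the construction for $x\ge0$, in normal coordinates at $p_+$. The construction for $x\le0$ is symmetric.

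\subsection{The approximate solution}

A map $Z(x/\sqrt t)$ solves \eqref{eq:SM} precisely when $\NN[Z]=0$, where
\[
\NN[Z]=\ell Z-i\Gamma(Z)(Z_y,Z_y),\qquad\ell Z=-\frac y2Z_y-iZ_{yy}.
\]
For $y\ge1$ and $w\in T_{p_+}N$ with $|w|\le\epsilon$, define
\[
G(y,w)=e^{iy^2/4}g,\qquad g=\frac2{iy}\Phi_{\log y^2}(w).
\]
Writing $\Phi=\Phi_{\log y^2}(w)$, we compute
\[
G_y=e^{iy^2/4}(\Phi+g_y),\qquad\ell G=e^{iy^2/4}\Big(-\frac2yB(\Phi,\Phi,\bar\Phi)-ig_{yy}\Big).
\]
By \eqref{eq:Gamma}, the leading term of $-i\Gamma(G)(G_y,G_y)$ is $\frac2ye^{iy^2/4}B(\Phi,\Phi,\bar\Phi)$, which cancels that of $\ell G$. Therefore
\begin{equation}\label{eq:NG}
\NN[G]=O(y^{-2}),\qquad\partial_w^j\NN[G]=O(y^{-2+2\sigma})\quad(j=1,2).
\end{equation}

\begin{lem}\label{l:E}
For $y\ge1$, the difference $E(y)=U(y)-G(y,W(0+))$ satisfies
\[
|E|+|E_y|\le C\epsilon y^{-1},\qquad|E|+|\ell E|\lesssim y^{-2}.
\]
\end{lem}

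\begin{proof}
The first bound follows from \eqref{eq:Ufar}. Subtracting \eqref{eq:NG} from $\NN[U]=0$ then gives
\[
|\ell E|\le C\epsilon^2|E|+O(y^{-2}).
\]
We integrate the identity $E_y=-\frac2y(iE_{yy}+\ell E)$ from $y$ to $X$, integrating by parts in the first term. This yields
\[
|E(y)|\le|E(X)|+O(y^{-2})+C\epsilon^2\int_y^X|E|\,\frac{dy'}{y'},
\]
and \eqref{eq:Gron} completes the proof.
\end{proof}

Let $\psi$ be smooth, with $\psi=0$ for $y\le1$ and $\psi=1$ for $y\ge2$. We define
\begin{gather*}
Z(y,v)=U(y)+\psi(y)\big[G(y,W(v))-G(y,W(0+))-(1-\theta(v))E(y)\big],\\
\uapp(t,x)=Z(x/\sqrt t,x/t).
\end{gather*}
Then $Z=U$ when $y\le1$ or $v=0$, so the definitions for $x\ge0$ and $x\le0$ agree near $x=0$. For $y\ge2$ we have $Z=G(y,W(v))+\theta(v)E(y)$.

Choose $v_1\ge2$ with $W(v)=0$ for $|v|\ge v_1$. For $t\ge1$ the map $\uapp(t)$ is smooth and equals $p_\pm$ for $\pm x\ge v_1t$. We set
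\[
\Omega_t=\{\sqrt t\le|x|\le v_1t\},\qquad F=\partial_t\uapp-J\nabla_x\partial_x\uapp,\qquad V=S\uapp .
\]
Both $F$ and $V$ vanish outside $\Omega_t$. We regard them as vector valued functions in the two charts.

\subsection{Estimates for $\uapp$}

\begin{lem}\label{l:app}
For large $t$,
\[
\|\partial_x\uapp\|_\infty\le C\epsilon t^{-\frac12},\qquad\|F\|_2+\|SF\|_2\lesssim t^{-\frac54}.
\]
On $\Omega_t$, with $y=|x|/\sqrt t$, we have
\[
|\uapp|\le C\epsilon y^{-1},\qquad|V|\lesssim t^{-\frac12+\sigma},\qquad|V_x|\lesssim y\,t^{-1+\sigma}.
\]
\end{lem}

\begin{proof}
For $y\ge1$ we have $|Z|\le C\epsilon/y$ and $|Z_y|\le C\epsilon$. Since $(y+2i\partial_y)G=2ie^{iy^2/4}g_y$, Lemma \ref{l:E} gives, for $1\le j\le3$,
\begin{equation}\label{eq:Zv}
|\partial_v^jZ|\lesssim y^{-1+2\sigma},\qquad|\partial_v^jZ_y|\lesssim y^{2\sigma},\qquad|(y+2i\partial_y)\partial_v^jZ|\lesssim y^{-1}.
\end{equation}
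On functions of $(y,v)$ the operator $S$ acts as $-v\partial_v$, so $V=-vZ_v$. We also have $v=y/\sqrt t$ and $y\lesssim\sqrt t$ on $\Omega_t$. The bounds for $\uapp$ and $V$ follow.

By the chain rule,
\[
F=t^{-1}\NN[Z(\cdot,v)]-t^{-\frac32}\big((y+2i\partial_y)Z_v+2i\Gamma(Z)(Z_y,Z_v)\big)-it^{-2}\big(Z_{vv}+\Gamma(Z)(Z_v,Z_v)\big).
\]
By \eqref{eq:Zv}, the last two terms and their images under $S$ are $O(t^{-3/2}y^{-1+2\sigma})$.

For the first term, when $y\ge2$,
\[
\NN[Z]=\NN[G]+\theta\,\ell E-i\big[\Gamma(G+\theta E)(G_y+\theta E_y,G_y+\theta E_y)-\Gamma(G)(G_y,G_y)\big].
\]
Every term of the bracket contains either a factor $E$, or a factor $E_y$ together with $\Gamma(G)$. So \eqref{eq:NG} and Lemma \ref{l:E} give $\partial_v\NN[Z]=O(y^{-2+2\sigma})$. This bound is trivial for $1\le y\le2$. As $\NN[Z(\cdot,0)]=0$, we conclude that
\[
|\NN[Z]|+|v\partial_v\NN[Z]|\lesssim vy^{-2+2\sigma}=t^{-\frac12}y^{-1+2\sigma}.
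\]
Thus $|F|+|SF|\lesssim t^{-3/2}y^{-1+2\sigma}$. Integration with $dx=\sqrt t\,dy$ gives the $L^2$ bound.
\end{proof}

\subsection{Solving backwards in time}

\begin{proof}[Proof of Theorem \ref{t:AC}]
Let $T$ be large, depending on $\epsilon$ and $W$, and let $T'>T$. Let $u$ be the smooth solution with $u(T')=\uapp(T')$. Its energy is bounded independently of $T'$. We claim that on $[T,T']$
\begin{equation}\label{eq:boot}
\|u_x\|_\infty\le K\epsilon t^{-\frac12},\qquad\|\Lambda u\|_2\le t^{\frac1{16}} .
\end{equation}
At $t=T'$ we have $\Lambda u=V-2tF$, so both bounds hold strictly by Lemma \ref{l:app}, if $K$ is large. Both norms are continuous in time, the second by Lemma \ref{l:lin}. It therefore suffices to assume \eqref{eq:boot} on an interval $[t_*,T']\subset[T,T']$ and to improve it there. We take $\epsilon$ so small that the factors $M(r,t)$ in Lemmas \ref{l:lin} and \ref{l:dist} are at most $(r/t)^\sigma$ for $r\ge t$.

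\emph{The distance.} Lemmas \ref{l:dist} and \ref{l:app} give
\begin{equation}\label{eq:d}
\|d(u,\uapp)\|_2\lesssim t^{-\frac14}.
\end{equation}
Both maps are $O(t^{-1/2})$-Lipschitz, so $\|d(u,\uapp)\|_\infty\lesssim t^{-1/3}$. In particular $u$ lies in the chart at $p_\pm$ for $\pm x\ge\sqrt t$.

For any fixed $L$, the definition \eqref{eq:Lambda} and the bounds \eqref{eq:boot} show that $\|\nabla_xu_x\|_{L^2(|x|\le Lt)}\lesssim_L1$. The same is true of $\uapp$, because $\Lambda\uapp=V-2tF$. Interpolating with \eqref{eq:d}, we obtain
\begin{equation}\label{eq:d1}
\|\partial_x(u-\uapp)\|_{L^2(\sqrt t\le|x|\le Lt)}\lesssim_Lt^{-\frac18}.
\end{equation}

\emph{The weighted norm.} Use the coordinates to regard $V$ as a vector field along $u$. For a map $w$ with values in a chart, the linearization of $w_t-i(w_{xx}+\Gamma(w)(w_x,w_x))$ is
\[
\Lin_wV=V_t-iV_{xx}-2i\Gamma(w)(w_x,V_x)-iD\Gamma(w)[V](w_x,w_x).
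\]
When $w$ is a solution, this agrees with the covariant operator \eqref{eq:lin}. Applying $S$ to the definition of $F$ gives $\Lin_{\uapp}V=SF+2F$.

Put $e=u-\uapp$. On $\Omega_t$, Lemma \ref{l:app} and \eqref{eq:boot} give
\begin{align*}
|\Lin_uV-\Lin_{\uapp}V|&\lesssim\big(t^{-\frac12}|e|+y^{-1}|e_x|\big)|V_x|+\big(t^{-1}|e|+t^{-\frac12}|e_x|\big)|V|\\
&\lesssim t^{-1+\sigma}(|e|+|e_x|).
\end{align*}
Since $\Lin_u\Lambda u=0$, it follows from \eqref{eq:d} and \eqref{eq:d1} that
\[
\|\Lin_u(\Lambda u-V)\|_2\lesssim t^{-\frac98+\sigma}.
\]
At time $T'$ we have $\|\Lambda u-V\|_2\lesssim(T')^{-1/4}$. Lemma \ref{l:lin} now yields
\begin{equation}\label{eq:LV}
\|\Lambda u-V\|_2\lesssim t^{-\frac18+\sigma}.
\end{equation}
As $\|V\|_2\lesssim t^\sigma$, this improves the second bound in \eqref{eq:boot} when $T$ is large.

\emph{The pointwise norm.} Lemma \ref{l:sup} with $s=T'$ gives
\[
t^{\frac12}\|u_x\|_\infty\le C\epsilon+CT^{-\frac3{16}}.
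\]
This improves the first bound in \eqref{eq:boot} if $K\geq4C$ and $T$ is large. The claim is proved.

\emph{The limit.} Consider the solutions attached to $T'<T''$. By \eqref{eq:d} and Lemma \ref{l:dist}, their $L^2$ distance at a time $t\in[T,T']$ is $O((T'/t)^\sigma(T')^{-1/4})$. Hence, as in \S\ref{s:global}, they converge as $T'\to\infty$ to a finite energy solution $u$ on $[T,\infty)$. It satisfies \eqref{eq:boot}--\eqref{eq:LV}.

After increasing $T$, \eqref{eq:H} holds with $\beta=\frac18$ and $K\epsilon$ in place of $\epsilon$. Propositions \ref{p:ss} and \ref{p:osc} apply. The self-similar limit is $U$, by Theorem \ref{t:ss}.

Let $\widetilde W$ be the function given by Proposition \ref{p:osc}. Locally uniformly in $v\ne0$,
\[
\sqrt t\,e^{-i\phi}\partial_x\uapp(t,vt)=\Phi_{\log(v^2t)}(W(v))+O(t^{-\frac12+\sigma}).
\]
Together with \eqref{eq:d1}, this shows that $\Phi_{\log(v^2t)}(\widetilde W)-\Phi_{\log(v^2t)}(W)=O(t^{-1/8})$ in $L^2_{\rm loc}(v\ne0)$. By \eqref{eq:Phi}, $\widetilde W-W=O(t^{C\epsilon^2-1/8})$ in the same sense. Therefore $\widetilde W=W$.
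\end{proof}

\begin{proof}[Proof of Corollary \ref{c:growth}]
On a flat complex $2$-torus, add $\frac12\operatorname{Re}(z_1^2\bar z_2^2)$, cut off to a small ball, to the K\"ahler potential $|z|^2$. If the ball is small enough the result is a K\"ahler metric. At the origin,
\[
\X(W)=-i\big(W_2^2\bar W_1,\;W_1^2\bar W_2\big).
\]
On vectors $W=(r_1,e^{i\pi/4}r_2)$ with $r_1,r_2$ real, the flow is $\dot r_1=r_1r_2^2$, $\dot r_2=-r_1^2r_2$. So it preserves the circle $(r_1,r_2)=a(\sin\vartheta,\cos\vartheta)$, on which $\Phi_s$ multiplies $\tan\vartheta$ by $e^{a^2s}$.

Take $p_\pm=0$, so that $U$ is constant. Choose $W\in C_0^\infty(0,\infty)$ with $|W|\le a$, lying on this circle with $\vartheta=v-1$ near $v=1$. For $|v-1|\le t^{-a^2}$ and large $t$,
\[
|V(t,vt)|=2t^{-\frac12}\big|D\Phi_{\log(v^2t)}(W(v))W'(v)\big|\gtrsim a\,t^{-\frac12+a^2}.
\]
Hence $\|V\|_2\gtrsim at^{a^2/2}$, and \eqref{eq:LV} gives the same lower bound for $\Lambda u$.
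\end{proof}

\end{document}
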